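\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\onto}{\twoheadrightarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\numberwithin{equation}{section}

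\begin{document}
\title[The exceptional set for generalized doubling]{The exceptional set in the multiplicity one theorem for the generalized doubling method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split symplectic or special orthogonal group over a $p$-adic field, and $\tau$ an irreducible generic representation of $\GL_k$. We prove the multiplicity one theorem of the generalized doubling method for all irreducible representations of $G$ at once, outside the poles of an explicit product of symmetric and exterior square $L$-factors of $\tau$. For tempered $\tau$ this includes the half plane $\Real(s)>0$. We also prove that the theorem fails at each of these poles when the rank of $G$ is large.
\end{abstract}
\maketitle

The local factors of the generalized doubling method \cite{CFGK,CFK} are defined by comparing two integrals which lie in the same space of equivariant forms. Gourevitch and Kaplan \cite{GK} proved that this space has dimension at most one, apart from a discrete set of values of the complex parameter. This paper is about the values that really have to be excluded.

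Let $F$ be a non-archimedean local field of characteristic $0$, with $q$ elements in its residue field. Let $G$ be $\Sp_c$ or the split group $\SO_c$, and $n=\lfloor c/2\rfloor$. As in \cite{GK}, $H$ is the group $\Sp_{2kc}$ or $\SO_{2kc}$, the pair $(U,\psi_U)$ is attached to the orbit $((2k-1)^c1^c)$, $D=U\rtimes(G,G)$, and $\iota$ is a fixed involution of $G$. An irreducible generic representation $\tau$ of $\GL_k$ defines the generalized Speh representation $\rho_c(\tau)$ of $\GL_{kc}$. The representation $V(s,\rho_c(\tau))$ of $H$ is induced from $|\det|^{s-1/2}\rho_c(\tau)$ on the Siegel parabolic subgroup. For irreducible representations $\pi_1,\pi_2$ of $G$ put
\[
d(s,\tau,\pi_1,\pi_2)=\dim\Hom_D(V(s,\rho_c(\tau)),\psi_U^{-1}\otimes\pi_1\otimes\pi_2).
\]
By \cite[Theorem~2.1]{GK},
\begin{equation}\label{GK}
d(s,\tau,\pi_1,\pi_2)\leq\dim\Hom_G(\pi_1^\vee,\pi_2^\iota)
\end{equation}
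for all but finitely many $q^{-s}$. The excluded set depends on the representations of $G$, through the exponents of their Jacquet modules. For unitary $\tau$, Hou \cite{Hou} made this set explicit and computed the full isotypic quotient outside it. His set still depends on the representation of $G$, so these results do not give \eqref{GK} for all $\pi_1,\pi_2$ at a prescribed point such as $s=1/2$. For $k=1$ and isometry groups, Droschl \cite{Dr} proved the conjecture of Kudla and Rallis \cite{KR} that the multiplicity of $\pi^\vee\otimes\pi^\iota$ is one for every $s$.

For $m\in\Z$ let $R_m=\Sym^2$ if $m\equiv c\pmod 2$, and $R_m=\wedge^2$ otherwise. Define
\[
b_c(s,\tau)=\prod_{m=0}^{c}L(2s+m,\tau,R_m).
\]

\begin{theo}\label{A}
Let $\tau$ be an irreducible generic representation of $\GL_k$ and $s\in\C$.
\begin{enumerate}[leftmargin=*]
\item If $s$ is not a pole of $b_c(s,\tau)$, then for all irreducible $\pi_1$ and $\pi_2$,
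\[
d(s,\tau,\pi_1,\pi_2)=\dim\Hom_G(\pi_1^\vee,\pi_2^\iota).
\]
\item Fix the type of $G$ and the parity of $c$. If $s$ is a pole of $L(2s+m,\tau,R_m)$ for some $m\geq0$, then for all sufficiently large $c$ there are irreducible $\pi_1,\pi_2$ for which \eqref{GK} is false.
\end{enumerate}
\end{theo}

Thus, given $s$ and $\tau$, for large $c$ the inequality \eqref{GK} holds for all pairs if and only if $b_c(s,\tau)$ is finite. In every rank, part (1) applies when $\tau$ is tempered and $\Real(s)>0$, and when $\tau$ is unitary and $\Real(s)\geq1/2$. It applies to all $s$ when $\tau$ is square-integrable and has no self-dual unramified twist.

The direct analog of Droschl's theorem is false as soon as $k=2$. For $G=\Sp_{2n}$ and $k=2n$ we give tempered unramified $\tau$ and $\pi$ with $d(0,\tau,\pi^\vee,\pi^\iota)\geq2^n$ (Corollary~\ref{big}).

Part (1) comes from a statement about standard modules. The twisted Jacquet module of $V(s,\rho_c(\tau))$ is a representation of $G\times G$, so it defines a functor $\Theta$ similar to a big theta lift. We show that $\Theta$ fixes every standard module (Theorem~\ref{main}), using two filtrations. The first is by orbits, and controls Langlands exponents smaller than the largest exponent of $|\det|^s\tau$. The second filters the Jacquet modules along one copy of $G$, and controls the remaining exponents.

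The orbit filtration for the Siegel parabolic subgroup is already in \cite{GK,Hou}; we need a version which removes one factor of $\tau$ at a time. The second filtration is an analog of Kudla's filtration \cite{Ku}, and we obtain it by the root exchange of \cite{GRS}. The idea of combining two such filtrations is taken from the proofs of Howe duality by M\'inguez \cite{Mi} and by Gan and Takeda \cite{GT}.

We do not treat the other settings of \cite{GK}: archimedean fields, $\mathrm{GSpin}_c$, $\GL_c$, and $(k,c)$ representations other than $\rho_c(\tau)$. For small $c$ some poles of $b_c$ are not exceptional (see \cite{Hou} for supercuspidal $\tau$ with $k>n$), and we do not classify these. We also leave open whether $d(s,\tau,\pi^\vee,\pi^\iota)=1$ at the poles when $\tau$ is square-integrable and $k>1$.

Section~\ref{prelim} fixes the notation and states the results we quote. Uniqueness is proved in \S\ref{unique}, and the counterexamples are constructed in \S\ref{fail}.

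\section{Preliminaries}\label{prelim}

\subsection{The groups}
Let $W$ be the $c$-dimensional symplectic or quadratic space defining $G$, and $\cG$ its isometry group. We work with $\cG$, and pass to $G$ in \S\ref{outline}. Put $\nu=|\det|$, and let $\epsilon_0=-1$ in the symplectic case and $\epsilon_0=1$ otherwise.

The stabilizer of an isotropic subspace $X$ of dimension $t$ is denoted $P_X$ or $P_t$. It has unipotent radical $N_X$ and Levi part $\GL(X)\times\cG_0$, where $\cG_0$ is the isometry group of $X^\perp/X$. Its modulus character is $\nu^{c-t-\epsilon_0}$. The same notation is used for other isometry groups.

\subsection{Representations}
All representations are smooth and complex. Parabolic induction ($\times$, $\rtimes$) and the Jacquet functor $J_t$ along $P_t$ are normalized. For a general linear group, $P_t$ is the stabilizer of a $t$-dimensional subspace, possibly the whole space. The \emph{exponent} $e(\sigma)$ of an irreducible representation $\sigma$ of $\GL_t$ is the real number such that $\sigma\nu^{-e(\sigma)}$ has a unitary central character.

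Let $\pi$ have finite length. If $t\geq1$ and $\sigma\otimes\pi'$ is an irreducible subquotient of $J_t(\pi)$, we call $\sigma$ a \emph{left block} of $\pi$ of degree $t$. For general linear groups, right blocks are defined symmetrically. By the geometric lemma, a left block of $\sigma\rtimes\pi$ is a constituent of the product of a left block of $\sigma$, the dual of a right block of $\sigma$, and a left block of $\pi$, some of which may be absent.

A standard module of $\cG$ is $I=\Lambda\rtimes\pi_0$ with $\Lambda=\sigma_1\nu^{y_1}\times\dots\times\sigma_p\nu^{y_p}$, where the $\sigma_i$ and $\pi_0$ are irreducible tempered and $y_1>\dots>y_p>0$. It has a unique irreducible quotient, and every irreducible representation arises in this way (see \cite{BJ} for orthogonal groups). By Casselman's criterion, the left blocks of $\Lambda$ have exponent at least $y_p$. Those of $I$ have exponent at least $-y_1$, or at least $0$ if $p=0$.

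Let $\Sigma$ be a finite set of irreducible representations of general linear groups. A left block \emph{avoids} $\Sigma$ if the cuspidal support of its dual is not the cuspidal support of a member of $\Sigma$. We say that $\pi$ avoids $\Sigma$ if all its left blocks do. A representation $E$ of the Levi part $M$ of $P_t$ is \emph{supported on} $\Sigma$ if it is killed by an ideal of the Bernstein center of $\GL_t$ whose zeros are cuspidal supports of members of $\Sigma$. If $E$ is supported on $\Sigma$ and the left blocks of $\pi$ of degree $t$ avoid $\Sigma$, then
\begin{equation}\label{acyclic}
H_i(\cG,\Ind_{P_t}(E)\otimes\pi)=H_i(M,E\otimes J_t(\pi))=0\qquad(i\geq0).
\end{equation}
Indeed, some element of the Bernstein center kills $E$ while its transpose is invertible on $J_t(\pi)$. The same holds for general linear groups in place of $\cG$.

\begin{lemma}\label{ident}
Let $t\geq1$, let $E$ be a representation of $P_t$, and let $E'$ be a finite length representation of its Levi part. Suppose that for all large real $y$ there is a surjection (resp., an isomorphism) $\Ind_{P_t}(\nu^yE')\to\Ind_{P_t}(\nu^yE)$. Then there is a surjection (resp., an isomorphism) $E'\to E$.
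\end{lemma}
\begin{proof}
Since $\Ind_{P_t}(\nu^yE)$ is admissible and of finite length, so is $E$ as a representation of $P_t$. Take a small compact open subgroup $K=K_MK_N$ of $P_t$, and a central element $z$ of $\GL_t$ which expands $K_N$. Then $zE^K\subset E^K$, with equality by dimension. Hence the unipotent radical acts trivially on $E$.

In the geometric lemma for $J_t(\Ind(\nu^yE))$, the term $\nu^yE$ has exponents $y+O(1)$. The other terms have exponents at most $(1-1/t)y+O(1)$, and the same is true for $E'$. For large $y$, apply $J_t$ to the given map and keep the summands with exponents $y+O(1)$.
\end{proof}

\subsection{Representations of type $(k,c)$}\label{speh}
For a unitary supercuspidal $\kappa$, let $[x,y]$ denote the segment $\{\kappa\nu^x,\dots,\kappa\nu^y\}$. We write $Z(\cdot)$ for the Zelevinsky classification and $\St[x,y]$ for the essentially square-integrable representation. If $\tau=\St[x-\ell+1,x]$ with $x$ real, then $e(\tau)=x-(\ell-1)/2$. Put $u(\tau)=\rho_c(\tau)\nu^{-1/2}$. Then
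\[
u(\tau)\nu^{c/2}=Z\Big(\sum_{a=0}^{\ell-1}[x-a,x-a+c-1]\Big),\qquad u(\tau)^\vee=u(\tau^\vee\nu).
\]
We call $(\kappa,x)$ \emph{good} if $\kappa\cong\kappa^\vee$, $2x\in\Z$, and $L(z,\kappa,R_{2x})$ has a pole at $z=0$. This depends only on $\kappa$, on $x$ modulo $\Z$ and on the parity of $c$. The $L$-factors are those of the Langlands parameters; they agree with Shahidi's by \cite{He}. We use the following results.

\begin{enumerate}[leftmargin=*,label=(S\arabic*)]
\item\label{S1} \cite{KL}. The maximal Jacquet modules of $u(\tau)\nu^{c/2}$ are the direct sums of
\[
Z\Big(\sum_a[x-a,y_a]\Big)\otimes Z\Big(\sum_a[y_a+1,x-a+c-1]\Big),\qquad y_0>y_1>\dots>y_{\ell-1},
\]
where empty segments are allowed. In particular the left blocks of $u(\tau)$ have exponent at least $e(\tau)-c/2$, and its right blocks have exponent at most $e(\tau)+c/2-1$.

\item\label{S2} \cite[Theorem~1.1]{Ta}. Let $u,u'$ be essentially Speh representations, given by $\ell$ (resp., $\ell'$) consecutive Zelevinsky segments of length $b$ (resp., $b'$). Then $u\times u'$ is irreducible, hence isomorphic to $u'\times u$, unless their supports lie on one line $\kappa\nu^{x+\Z}$ and
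\[
\tfrac12(|\ell-\ell'|+|b-b'|)<|e(u)-e(u')|\leq\tfrac12(\ell+\ell'+b+b')-1.
\]

\item\label{S3} \cite[Theorems~1.1, 1.2]{LT}. Let $u$ be essentially Speh and $\pi_{\mathrm{sc}}$ an irreducible supercuspidal representation of an isometry group. Then $u\rtimes\pi_{\mathrm{sc}}$ is reducible if and only if $\kappa'\rtimes\pi_{\mathrm{sc}}$ is reducible for some $\kappa'$ in the support of $u$.

(For the ``only if'' part, \cite{LT} requires the irreducibility of $u_+\times(u^\vee)_+$, where $u_+$ consists of the segments with positive exponent. If both factors are nontrivial and lie on one line, they have the same lowest segment, so \ref{S2} applies.)

\item\label{S4} \cite{Sh}. Let $\pi_{\mathrm{sc}}$ be the trivial representation of the isometry group of a space of dimension $c=0$ or $1$. Then $\kappa\nu^x\rtimes\pi_{\mathrm{sc}}$ is reducible if and only if $(\kappa,x)$ is good and $|x|\leq1/2$, with one exception: in the symplectic case with $\kappa=1$, the reducibility is at $x=\pm1$ instead of $0$. If $\pi_{\mathrm{sc}}$ is a supercuspidal representation of $\Sp_2$, then $1\rtimes\pi_{\mathrm{sc}}$ is reducible.
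\end{enumerate}

Fix a nontrivial character $\psi$ of $F$. Let $L$ be a $\Z$-graded vector space, $\varphi$ an endomorphism of degree $-1$, and $\rho$ a representation of $\GL(L)$. Denote by $\rho_\varphi$ the coinvariants of $\rho$ for the group $\exp\mathfrak{gl}(L)_{>0}$ and the character $\psi_\varphi(\exp Y)=\psi(\tr\varphi Y)$. For isometry groups we use the same notation, with $\frac12\tr$ in place of $\tr$, and with gradings in which degree $i$ is paired with degree $-i$.

\begin{enumerate}[leftmargin=*,label=(S\arabic*),resume]
\item\label{S5} Let $\rho$ be a product of representations $u(\tau_i)$, on $\GL_{kc}$. Its wave-front set is the closure of $(k^c)$ \cite{MW,CFGoK}, so $\rho_\varphi=0$ whenever $\varphi^k\neq0$ \cite[Theorems~A, E]{GGS}. If $\rho=u(\tau)$, and $L$ consists of $k$ copies of $W$ in consecutive degrees shifted by $\varphi$, then $\dim\rho_\varphi=1$. In this case $\cG$ acts on $\rho_\varphi$ by $\omega_\tau(\det g)$, where $\omega_\tau$ is the central character (see \cite[\S1.4]{GK}).
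\end{enumerate}

\subsection{The poles}
From now on we absorb $s$ into $\tau$ and write
\[
\tau\nu^s=\tau_1\times\dots\times\tau_r,\qquad \tau_i=\St[x_i-\ell_i+1,x_i],\qquad e_i=e(\tau_i),\qquad e_1\geq\dots\geq e_r.
\]
The segment of $\tau_i$ is based on $\kappa_i$. More generally, $\bt=(\tau_1,\dots,\tau_r)$ may be any such ordered sequence; its product need not be irreducible. A \emph{resonance} of $\bt$ is a pair $(i,j)$ such that
\[
\kappa_j\cong\kappa_i^\vee,\qquad x_i+x_j\in\Z,\qquad x_i+x_j<\min(\ell_i,\ell_j),
\]
where for $i=j$ we also require $(\kappa_i,x_i)$ to be good. A resonance satisfies $e_i+e_j\leq0$. The pair $(i,i)$ is a resonance if and only if $(\kappa_i,x_i)$ is good and $e_i\leq0$.

\begin{lemma}\label{poles}
The point $s$ is a pole of $L(2s+m,\tau,R_m)$ for some $m\geq0$ if and only if there is a resonance. It is a pole of $b_c(s,\tau)$ if and only if there is a resonance with $x_i+x_j\geq-c$.
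\end{lemma}
\begin{proof}
By the Clebsch--Gordan formula, $L(z,\tau\nu^s,R_m)$ equals
\[
\prod_{i}\prod_{a=0}^{\ell_i-1}L(z+2x_i-a,\kappa_i,R_{m+a})\cdot\prod_{i<j}\prod_{a=0}^{\min(\ell_i,\ell_j)-1}L(z+x_i+x_j-a,\kappa_i\times\kappa_j).
\]
The $\kappa_i$ are unitary and the $x_i$ are real. So a factor has a pole at $z=m$ exactly when its argument vanishes and $\kappa_j\cong\kappa_i^\vee$, with $(\kappa_i,x_i)$ good if $i=j$.
\end{proof}

\subsection{Doubling setup}
Let $W_i$, $|i|\leq k-1$, be copies of $W$, and let $W'$ be $W$ with its form negated. Put $\W=\bigoplus_iW_i\oplus W'$, where $W_i$ is paired with $W_{-i}$ by $(-1)^i$ times the form of $W$. Let $\cH$ be the isometry group of $\W$ and $\mathfrak h$ its Lie algebra.

Give $W_i$ degree $i$ and $W'$ degree $0$. Let $f\in\mathfrak h$ be the identity map $W_i\to W_{i-1}$ for $i>1-k$, and zero on $W_{1-k}\oplus W'$. Up to conjugation, $U=\exp\mathfrak h_{>0}$ and $\psi_U^{-1}=\psi_f$. The first copy of $\cG$ acts diagonally on the $W_i$, and the second, denoted $\cG'$, acts on $W'$. Identifying $\cG'$ with $\cG$ through $W'=W$ absorbs the involution $\iota$.

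Define
\[
\Pi(\bt)=u(\tau_1)\times\dots\times u(\tau_r)\rtimes1,\qquad \cJ=\Pi(\bt)_f,\qquad \Theta_{\bt}(\pi)=(\cJ\otimes\pi)_{\cG'}.
\]
Here the action of the first copy of $\cG$ on $\cJ$ is twisted by $\prod_i\omega_{\tau_i}(\det g)$, a character which is trivial on $G$. The functor $\Theta=\Theta_{\bt}$ is right exact, and for irreducible $\pi_1,\pi_2$,
\[
\Hom_{\cG\times\cG'}(\cJ,\pi_1\otimes\pi_2)=\Hom_{\cG}(\Theta(\pi_2^\vee),\pi_1).
\]
In the symplectic case $\Pi(\bt)=V(s,\rho_c(\tau))$. In the orthogonal case $\Pi(\bt)=\Ind_H^{\cH}V(s,\rho_c(\tau))$.

\section{Uniqueness results}\label{unique}

\subsection{The main result}\label{outline}
\begin{theorem}\label{main}
\begin{enumerate}[leftmargin=*]
\item If $\bt$ has no resonance with $x_i+x_j\geq-c$, then $\Theta(I)\cong I$ for every standard module $I$ of $\cG$.
\item If $\bt$ has a resonance, then for all large $c$ of the given parity there is an irreducible $\pi$ such that $\Theta(\pi)$ has a semisimple quotient of length two.
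\end{enumerate}
\end{theorem}

Part (1) is proved in this section and part (2) in \S\ref{fail}. We first deduce Theorem~\ref{A}.

\begin{proof}[Proof of Theorem~\ref{A}]
Lemma~\ref{poles} translates the hypotheses. The inequality opposite to \eqref{GK} holds for all $s$, by \cite[Corollary~2.3]{GK}. Under Theorem~\ref{main}(1), $\Theta(\pi)$ is a quotient of the standard module of $\pi$, so that
\begin{equation}\label{upper}
\dim\Hom_{\cG}(\Theta(\pi),\pi')\leq\dim\Hom_{\cG}(\pi,\pi')
\end{equation}
for irreducible $\pi,\pi'$. For symplectic groups, both parts of Theorem~\ref{A} follow.

Let $G=\SO_c$, and let $\Theta^\circ$ be the functor defined by $V(s,\rho_c(\tau))$ on representations of $G$. The module $\cJ$ is induced from the kernel of $\det\otimes\det$. Hence
\[
\Theta(\pi\det)\cong\Theta(\pi)\det,\qquad \Theta(\Ind_G^{\cG}\pi)\cong\Ind_G^{\cG}\Theta^\circ(\pi).
\]
Let $\pi,\pi'$ be irreducible representations of $G$, and $\pi''$ the conjugate of $\pi'$ by an element of $\cG\setminus G$. Applying \eqref{upper} to the semisimple representations $\Ind\pi$ and $\Ind\pi'$ gives
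\[
\dim\Hom_G(\Theta^\circ(\pi),\pi'\oplus\pi'')\leq\dim\Hom_G(\pi,\pi'\oplus\pi'').
\]
Together with the lower bound, this proves part (1).

Conversely, suppose \eqref{GK} holds for all pairs. Then the maximal semisimple quotient of $\Theta(\Ind\pi)$ is $\Ind\pi$. The representation $\Ind\pi$ is either irreducible, or a sum of two irreducible representations which differ by $\det$. So $\Theta$ takes every irreducible representation of $\cG$ to a representation whose maximal semisimple quotient is irreducible. This contradicts Theorem~\ref{main}(2).
\end{proof}

\subsection{The orbits}
\begin{lemma}\label{orbits}
Give $\W$ any grading, let $\varphi\in\mathfrak h$ have degree $-1$, and let $\Pi=\rho\rtimes\Pi'$ with $\rho$ a representation of $\GL_b$. Then $\Pi_\varphi$ has a finite filtration, whose quotients are the spaces of compactly supported sections of $l$-sheaves on the varieties of graded isotropic subspaces $L$ of dimension $b$. The stalk at $L$ vanishes unless $\varphi L\subset L$. In that case it is
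\[
\rho_{\varphi|L}\otimes\Pi'_{\varphi|L^\perp/L},
\]
twisted by $\delta_{P_L}^{1/2}$ and by the modulus of the adjoint action on $\mathfrak h_{>0}/(\mathfrak h_{>0}\cap\mathfrak p_L)$.

In particular, $\Pi(\bt)_\varphi=0$ if $\varphi^{2k}\neq0$.
\end{lemma}
\begin{proof}
Put $V=\exp\mathfrak h_{>0}$. The parabolic subgroup defined by the grading has finitely many orbits on the isotropic Grassmannian. Each of them fibers over a variety of graded subspaces, and the fibers are the $V$-orbits. By \cite{BZ}, the stalk at $L$ is the space of $(V\cap P_L,\psi_\varphi)$-coinvariants of $\rho\otimes\Pi'$, with the stated twist.

The stalk vanishes unless $\psi_\varphi$ is trivial on $V\cap N_L$. Since $\varphi$ is homogeneous, this condition says that $\varphi$ is orthogonal to $\mathfrak n_L$, that is, $\varphi L\subset L$. Then $\psi_\varphi$ induces the stated characters on the Levi part.

For the last assertion take $L$ Lagrangian. If the stalk is nonzero, then $\varphi^kL=0$ by \ref{S5}. By duality $\varphi^k\W\subset L$, so $\varphi^{2k}=0$.
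\end{proof}

For a product $\rho$ of representations $u(\tau_i)$, let $\Sigma(\rho)$ be the set of left blocks of $\rho\nu^{c/2}$. For the empty sequence, let $\Theta_\emptyset$ be the identity functor.

\begin{proposition}\label{boundary}
\begin{enumerate}[leftmargin=*]
\item Let $\bt'=(\tau_2,\dots,\tau_r)$. If $\pi$ has finite length and avoids $\Sigma(u(\tau_1))$, then $\Theta_{\bt}(\pi)\cong\Theta_{\bt'}(\pi)$, functorially in $\pi$.
\item Let $\rho=u(\tau_1)\times\dots\times u(\tau_r)$ and $1\leq t\leq n$. There is an exact functor $\Wh$ from representations of $\GL_{kc-t}\times\cG_0$ to representations of $P_t$ with the following properties.
\begin{enumerate}
\item If $\pi$ has finite length and its left blocks of degree greater than $t$ avoid $\Sigma(\rho)$, then
\[
\Theta(\pi)\onto\Ind_{P_t}^{\cG}\Wh\big((J_t(\rho\nu^{c/2})\otimes J_t(\pi))_{\GL_t}\big).
\]
\item $\Wh$ commutes with twisting by $\nu^y$, and is unchanged when all $\tau_i$ are twisted by $\nu^y$.
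\item $\Wh(Z(\mathfrak m)\otimes\pi_0)\neq0$ if $\pi_0\neq0$ and all segments of $\mathfrak m$ have length at most $c$.
\end{enumerate}
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\Pi(\bt)=\rho\rtimes\Pi'$, where $\rho=u(\tau_1)$ for part (1) and $\rho$ is the full product for part (2). Let $\rho$ act on $\GL_{k'c}$, and apply Lemma~\ref{orbits} with $\varphi=f$. If the stalk at $L$ is nonzero, then $f^{k'}L=0$ by \ref{S5}. Hence
\[
L\subset W'\oplus\bigoplus_{i\leq k'-k}W_i.
\]
Put $T=L\cap W'$ and $t=\dim T$. If $k'<k$, the degree zero part $L_0$ of $L$ equals $T$. If $k'=k$, then $L=L_0\oplus\bigoplus_{i<0}W_i$ and $L_0$ is a Lagrangian subspace of $W_0\oplus W'$.

\emph{The locus $T=0$.} This locus is open. If $k'<k$, it consists of the single subspace $L=\bigoplus_{i\leq k'-k}W_i$, and $L^\perp/L$ is the space $\W$ attached to $k-k'$. If $k'=k$, then $L_0$ is the graph of an element of $\cG$. For $\rho=u(\tau_1)$, \ref{S5} shows that the corresponding submodule of $\cJ$ is the module $\cJ$ of $\bt'$ in the first case, and $C_c^\infty(\cG)$ in the second.

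\emph{The locus $T\neq0$.} Let $N=\Hom(L/T,T)$ be the unipotent radical of the stabilizer of $T$ in $\GL(L)$. We claim that $N$ acts trivially on $\rho_{f|L}$. Its subgroup $\Hom(L_{<0},T)$ has positive degree, and $\psi_f$ is trivial on it because $fT=0$. This proves the claim if $k'<k$.

If $k'=k$, the abelian group $\Hom(L_0/T,T)$ remains. Its characters are given by maps $\eta:T\to L_0/T$. The corresponding coinvariants of $\rho_{f|L}$ are $\rho_{f+\eta}$, for the grading in which $T$ is moved to degree $1$. Since $f^{k-1}$ is injective on $L_0/T$, we have $(f+\eta)^k\neq0$ for $\eta\neq0$. These coinvariants vanish by \ref{S5}, and the claim follows.

The subgroup $\GL(T)N_T$ of $\cG'$ fixes $L$ and acts trivially on $L^\perp/L$, and $N_T$ acts on $L$ through $N$. So the sections over the locus $\dim T=t$ form a representation of $\cG'$ which is parabolically induced from $P_T$. On each stalk of the inducing representation, $\GL(T)$ acts through $J_t(\rho)$, twisted by a power of $\nu$. This power is
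\[
\frac{k'c-t}{2}+\frac{2kc-k'c-\epsilon_0}{2}-(k-1)c-\frac{c-t-\epsilon_0}{2}=\frac c2.
\]
The four terms come from the normalization of $J_t(\rho)$, from $\delta_{P_L}^{1/2}$, from the subspace $\Hom(T,\bigoplus_{i>0}W_i)$ of $\mathfrak h_{>0}/(\mathfrak h_{>0}\cap\mathfrak p_L)$, and from the normalization of induction in $\cG'$. Thus the inducing representation is supported on $\Sigma(\rho)$. Part (1) now follows from \eqref{acyclic} and the long exact sequence of homology.

\emph{Part (2).} Now $k'=k$. The subspaces $L$ with $\dim T=t$ form one $\cG\times\cG'$-orbit. Its stabilizer consists of the pairs in $P_t\times P_t$ with the same image in $\cG_0$ \cite{KR}. By the claim, the stalk is $J_t(\rho)_{f|L/T}$ up to a twist.

Projection identifies $L_0/T$ with $(L\cap W_0)^\perp\subset W_0$. Hence the first copy of $P_t$ acts on $L/T$, commutes with $f$, and has determinant of absolute value $\nu$. Define $\Wh(M)=M_{f|L/T}$, where $P_t$ acts through $\GL(L/T)\times\cG_0$, twisted by the appropriate modulus character and by the character in the definition of $\cJ$. This gives (b).

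The contribution of the orbit to $\Theta(\pi)$ is the induced representation in (a). The orbits with $\dim T>t$ have no homology against $\pi$ by \eqref{acyclic}, and those with $\dim T<t$ form an open set. This gives (a).

The nilpotent map $f|_{L/T}$ has Jordan type $\lambda=(k^{c-t},(k-1)^t)$. Our grading differs from a neutral one by a half step on the blocks of size $k-1$. So $\mathfrak{gl}(L/T)_{>0}$ is a polarization for the generalized Whittaker model of $\lambda$.

By \cite[\S II.2]{MW}, the number of parts of the wave-front partition of $Z(\mathfrak m)$ is the largest length of a segment of $\mathfrak m$. Every partition of $kc-t$ with at most $c$ parts dominates $\lambda$. Hence (c) follows from \cite[Theorem~E]{GGS}.
\end{proof}

\subsection{The Jacquet modules of $\cJ$}
Let $\Sigma(\Pi)$ be the set of left blocks of $\Pi=\Pi(\bt)$, twisted by $\nu^{c/2}$. By \ref{S1} and the geometric lemma,
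\begin{equation}\label{expo}
e(\sigma)\geq\min(e_r,1-e_1)\qquad\text{for all }\sigma\in\Sigma(\Pi).
\end{equation}

\begin{proposition}\label{kudla}
For $1\leq a\leq n$ there is a right exact functor $\mathcal E$ from representations of $\cG_0$ to representations of $P_a$ with the following property. If $\sigma$ is a finite length representation of $\GL_a$ which avoids $\Sigma(\Pi)$, then
\[
\Theta(\sigma\rtimes\pi_0)\cong\Ind_{P_a}^{\cG}(\sigma\otimes\mathcal E(\pi_0)),
\]
functorially in $\sigma$ and $\pi_0$.
\end{proposition}
\begin{proof}
Let $X,X^*\subset W'$ be isotropic subspaces of dimension $a$ in duality, and let $J_X$ be the Jacquet functor of $\cG'$ along $P_X$. By Frobenius reciprocity,
\[
\Theta(\sigma\rtimes\pi_0)=(J_X(\cJ)\otimes\sigma\otimes\pi_0)_{\GL(X)\times\cG_0}.
\]

\emph{Root exchange.} Let $A_0=UN_X$, with $N_X<\cG'$. For $1\leq j\leq k$ let $A_j=\exp\mathfrak h_{>0}$, for the grading in which $X$ is moved to degree $j$ and $X^*$ to degree $-j$. The element $f$ has degree $-1$ for all these gradings, and $\psi_f$ is a character of each $A_j$.

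Let $1\leq j\leq k-1$. The product $A_{j-1}A_j$ is the unipotent group obtained by placing $X$ in degree $j-1/2$. It contains $A_{j-1}\cap A_j$ as a normal subgroup, and
\[
A_{j-1}/(A_{j-1}\cap A_j)=\Hom(X,W_j),\qquad A_j/(A_{j-1}\cap A_j)=\Hom(W_{j-1},X).
\]
The form $\tr(f[\cdot,\cdot])$ puts these two spaces in duality, because $f:W_j\to W_{j-1}$ is bijective. Its radical is the Lie algebra of $A_{j-1}\cap A_j$.

By the Stone--von Neumann theorem (root exchange, \cite[\S7.1]{GRS}), the representations $\delta_{A_j}^{-1/2}\Pi_{A_j,\psi_f}$ of $\cG\times\GL(X)\times\cG_0$ are isomorphic for $0\leq j\leq k-1$. Here $\delta_{A_j}$ is the modulus of the adjoint action on $A_j$.

The group $A_{k-1}$ is normal in $A_k$, with quotient $\Hom(W_{k-1},X)$. On $\GL(X)$, the character $\delta_{A_k}$ is the modulus character $\delta_X$ of the stabilizer of $X$ in $\cH$. Thus $\delta_{A_{k-1}}=\delta_X\nu^{-c}$, and
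\[
J_X(\cJ)\cong\nu^{c/2}\delta_X^{-1/2}\,\Pi_{A_{k-1},\psi_f}.
\]

\emph{Fourier expansion.} Under the action of $A_k/A_{k-1}$, this is the space of compactly supported sections of an $l$-sheaf on $\Hom(X,W_{k-1})$. Its stalk at $\xi$ is $\Pi_\varphi$ with $\varphi=f+\xi-\xi^*$, for the grading with $X$ in degree $k$. We stratify by the dimension of $X_1=\ker\xi$.

Suppose $X_1\neq0$. The abelian subgroup $\Hom(X/X_1,X_1)$ of $\GL(X)$ acts on $\Pi_\varphi$. Its coinvariants for the character given by $\eta:X_1\to X/X_1$ are $\Pi_{\varphi'}$, where $\varphi'=\varphi+\eta-\eta^*$ and $X_1$ is moved to degree $k+1$. On $X_1$ we have $(\varphi')^{2k}=f^{2k-2}\xi\eta$, which is nonzero if $\eta\neq0$. By Lemma~\ref{orbits}, this subgroup acts trivially.

It follows that $\Pi_\varphi$ is a quotient of the Jacquet module of $\Pi$ along the stabilizer of $X_1$ in $\cH$. On $\GL(X_1)$, the modulus character of this stabilizer is the product of $\delta_X$ and the modulus character of the stabilizer of $X_1$ in $\GL(X)$. So, as a representation of $\GL(X)$, the stratum is parabolically induced from a representation supported on $\Sigma(\Pi)$. By \eqref{acyclic} it has no homology against $\sigma\otimes\pi_0$.

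Only the open set of injective $\xi$ remains. The map $\varphi^{2k}:X\to X^*$ is, up to sign, the pullback by $\xi$ of the form of $W$. By Lemma~\ref{orbits} the stalk vanishes unless $\xi(X)$ is isotropic. Such maps $\xi$ form a single orbit of $\cG\times\GL(X)$, by Witt's theorem. Its stabilizer is $P_{\xi(X)}$, mapped to $\GL(X)$ through $\xi$. The assertion follows with $\mathcal E(\pi_0)=(\Pi_\varphi\otimes\pi_0)_{\cG_0}$, twisted by a character which does not depend on $\sigma$ or $\pi_0$.
\end{proof}

\subsection{Positive exponents}
Let $\mathbb D=\C[\zeta]/(\zeta^2)$ and $\nu^\zeta=1+\zeta\log\nu$. For a representation $\sigma$ of a general linear group, put $\widetilde\sigma=\sigma\otimes\nu^\zeta$. If $\sigma$ is irreducible, this is a nonsplit extension of $\sigma$ by itself. The assertion about $\widetilde\Lambda$ below is needed only in \S\ref{fail}.

\begin{proposition}\label{positive}
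Assume $e_r>0$. Then $\Theta(I)\cong I$ for every standard module $I=\Lambda\rtimes\pi_0$. The same holds for $I=\widetilde\Lambda\rtimes\pi_0$.
\end{proposition}
\begin{proof}
Let $\nu_a^y$ denote the character $\nu^y$ of $\GL_a$. We prove the following statement by induction on $r$: for every $0\leq a\leq n$ and every standard module $I$ of the group of rank $n-a$,
\begin{equation}\label{ind}
\Theta_{\bt}(\nu_a^y\rtimes I)\cong\nu_a^y\rtimes I\qquad\text{for all large real }y.
\end{equation}
The case $a=0$ is the proposition. For $r=0$ there is nothing to prove.

Write $I=\sigma\rtimes I_0$, where $\sigma$ is the product of the factors of $\Lambda$ with exponent at least $e_1$. Let $\sigma$ act on $\GL_b$. Since $e_1>0$, the left blocks of $I_0$ have exponent greater than $-e_1$. The members of $\Sigma(u(\tau_1))$ have exponent at least $e_1$, by \ref{S1}. Hence $I_0$ avoids $\Sigma(u(\tau_1))$.

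For large $y$, a left block which involves $\nu_{a+b}^y$ or its dual avoids any given finite set. So $\nu_{a+b}^y\rtimes I_0$ also avoids $\Sigma(u(\tau_1))$. By Proposition~\ref{boundary}(1) and the induction hypothesis,
\[
\Theta_{\bt}(\nu_{a+b}^y\rtimes I_0)\cong\Theta_{\bt'}(\nu_{a+b}^y\rtimes I_0)\cong\nu_{a+b}^y\rtimes I_0.
\]
If $a+b=0$ we are done. Otherwise, by Proposition~\ref{kudla} the left hand side is $\Ind(\nu^y\mathcal E(I_0))$ for large $y$. Lemma~\ref{ident} then gives $\mathcal E(I_0)\cong I_0$, with the unipotent radical and $\GL_{a+b}$ acting trivially.

The left blocks of $\sigma$ have exponent at least $e_1$. By \eqref{expo}, the members of $\Sigma(\Pi)$ have exponent greater than $-e_1$. Hence $\nu_a^y\times\sigma$ avoids $\Sigma(\Pi)$ for large $y$. A second application of Proposition~\ref{kudla} gives
\[
\Theta_{\bt}(\nu_a^y\rtimes I)\cong\Ind\big((\nu_a^y\times\sigma)\otimes\mathcal E(I_0)\big)\cong\nu_a^y\rtimes I,
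\]
which is \eqref{ind}.

For $\widetilde\Lambda$, use the same induction for $\mathbb D$-modules, with all factors of $\Lambda$ twisted by $\nu^\zeta$ and the tensor product of $\sigma$ and $I_0$ taken over $\mathbb D$. The hypotheses of Propositions~\ref{boundary} and \ref{kudla} involve only irreducible subquotients. Their isomorphisms are functorial and the functors are right exact, so they pass to tensor products over $\mathbb D$. The isomorphism in Lemma~\ref{ident} is induced by the given one, so it is $\mathbb D$-linear as well.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(1)}
We show that $\Pi(\bt)\cong\Pi(\bt^+)$, where $\bt^+$ is obtained by replacing each $\tau_i$ with $e_i\leq0$ by $\tau_i^\vee\nu$, and reordering. All exponents of $\bt^+$ are positive, and the character in the definition of $\cJ$ is unchanged. So Proposition~\ref{positive} will complete the proof.

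Suppose $e_r\leq0$. By hypothesis, either $(\kappa_r,x_r)$ is not good, or $2x_r<-c$. The support of $u(\tau_r)$ lies in $\kappa_r\nu^{x_r+c/2+\Z}$, and its largest exponent is $x_r+c/2-1$. In the first case this line is not good for even-dimensional spaces. In the second case all its exponents are smaller than $-1$. By \ref{S3} and \ref{S4}, $u(\tau_r)\rtimes1$ is irreducible, so
\[
u(\tau_r)\rtimes1\cong u(\tau_r^\vee\nu)\rtimes1.
\]

Next move $u(\tau_r^\vee\nu)$ to the left, past every $u(\tau_j)$ with $e_j<1-e_r$. The difference of the two exponents is $(\ell_j+\ell_r)/2-x_j-x_r$. By \ref{S2}, the two factors commute unless
\[
\kappa_j\cong\kappa_r^\vee,\qquad x_j+x_r\in\Z,\qquad 1-c\leq x_j+x_r<\min(\ell_j,\ell_r).
\]
This is excluded by the hypothesis.

Repeat the procedure with $\tau_{r-1},\tau_{r-2},\dots$, as long as the exponent is not positive. A factor never has to pass one that was replaced earlier, since $1-e_r\geq1-e_{r-1}\geq\cdots$. We end with $\bt^+$. \qed

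\section{Failure at the poles}\label{fail}

\subsection{Quotients coming from the boundary}
Let $\rho=u(\tau_1)\times\dots\times u(\tau_r)$ and $1\leq t\leq n$. Fix an irreducible representation
\[
\pi_0=\mu_1\times\dots\times\mu_p\rtimes\pi_{\mathrm{sc}}
\]
of $\cG_0$, where $\pi_{\mathrm{sc}}$ is supercuspidal and the $\mu_l$ are unitary characters of $F^*$ with $\mu_l^{\pm1}\not\cong\kappa_i$ for all $l,i$.

For a finite length representation $S$ of $\GL_t$, let $S^*$ be its composition with $g\mapsto{}^tg^{-1}$. Thus $S^*\cong S^\vee$ if $S$ is irreducible. Put
\[
M(S)=(J_t(\rho\nu^{c/2})\otimes S^*)_{\GL_t},\qquad E(S)=\Wh(M(S)\otimes\pi_0).
\]
Let $\pi$ be a subquotient of $S'\rtimes\pi_0$, for some finite length representation $S'$ of $\GL_t$. Every left block of $\pi$ of degree greater than $t$ has some $\mu_l^{\pm1}$ in its support. So Proposition~\ref{boundary}(2) gives
\begin{equation}\label{quot}
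J_t(\pi)\onto S^*\otimes\pi_0\quad\Longrightarrow\quad\Theta(\pi)\onto\Ind_{P_t}^{\cG}E(S).
\end{equation}
We obtain information on $E(S)$ from the uniqueness result in the right half plane.

\begin{lemma}\label{top}
Let $\sigma$ be an irreducible representation of $\GL_t$, and $\Lambda\onto\sigma$ its standard module. Then $E(\sigma)$ is a quotient of $\Lambda\otimes\pi_0$, and $E(\widetilde\sigma)$ is a quotient of $\widetilde\Lambda\otimes\pi_0$.
\end{lemma}
\begin{proof}
Twist all $\tau_i$ by $\nu^y$ with $y$ large, and let $I=\Lambda\nu^y\rtimes\pi_0$. In $J_t(I)$, the term $(\Lambda\nu^y)^*\otimes\pi_0$ of the geometric lemma is separated from the others by its exponent. So it is a direct summand, and $J_t(I)\onto(\sigma\nu^y)^*\otimes\pi_0$. By Proposition~\ref{positive} and \eqref{quot},
\[
I\cong\Theta(I)\onto\Ind(\nu^yE(\sigma)).
\]
Now apply Lemma~\ref{ident}. The proof for $\widetilde\sigma$ is identical.
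\end{proof}

Say that a representation $\sigma$ of $\GL_t$ is \emph{attached to the index $i$} if it is $Z([x_i,x_i+b-1])$ for some $b\geq1$, or $\St[x_i-b+1,x_i]$ for some $1\leq b\leq\ell_i$. The segments are based on $\kappa_i$.

\begin{lemma}\label{attached}
If $\sigma$ is attached to an index, then $E(\sigma)\onto\sigma\otimes\pi_0$. If $\sigma$ is attached to two distinct indices, then $E(\widetilde\sigma)\onto\widetilde\sigma\otimes\pi_0$.
\end{lemma}
\begin{proof}
Let $\sigma$ be attached to $i$. By \ref{S1}, $J_t(u(\tau_i)\nu^{c/2})$ has a direct summand $\sigma\otimes u'$, where the segments of $u'$ have length at most $c$. Let $\rho_i$ be the product obtained from $\rho\nu^{c/2}$ by replacing its $i$-th factor by $u'$. Since $Z(\mathfrak m+\mathfrak m')$ is a constituent of $Z(\mathfrak m)\times Z(\mathfrak m')$, Proposition~\ref{boundary}(2c) shows that $\Wh(\rho_i\otimes\pi_0)\neq0$.

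We claim that $M(\sigma)$ has a quotient with the same composition factors as $\rho_i$. We also claim that if $\sigma$ is attached to $i\neq j$, then $M(\widetilde\sigma)$ has a quotient with the same composition factors as $\rho_i\oplus\rho_j$.

To see this we deform over $A=\C[[z]]$. Twist $\tau_l$ by $\nu^{m_lz}$, where $m_i=1$, $m_j=-1$ in the second case, and $m_l=2t+1$ for the other indices. Let $S_A=\sigma\nu^z$ in the first case. In the second case let $S_A=\sigma\otimes\nu^w$, with coefficients in $A[w]/(w^2-z^2)$. Modulo $z$ these are $\sigma$ and $\widetilde\sigma$. Over the fraction field they are $\sigma\nu^z$ and $\sigma\nu^z\oplus\sigma\nu^{-z}$.

The formation of $M(S_A)$ commutes with base change, and its invariants under each compact open subgroup are finitely generated over $A$. Consider a term of the geometric lemma for $J_t(\rho\nu^{c/2})$ which takes degree $t_l$ from the $l$-th factor. The deformation multiplies its central character on $\GL_t$ by $|\cdot|^{z\sum m_lt_l}$. The sum $\sum m_lt_l$ equals $t$ only if $t_i=t$, and equals $-t$ only if $t_j=t$. So these terms split off over the fraction field.

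Hence, over the fraction field, $M(S_A)$ surjects onto the deformation of $\rho_i$, respectively of $\rho_i\oplus\rho_j$. The image of $M(S_A)$ is a lattice. By the Brauer--Nesbitt principle, its reduction modulo $z$ is the required quotient. This proves both claims.

By the first claim and the exactness of $\Wh$, $E(\sigma)$ has a nonzero quotient with the same composition factors as $\Wh(\rho_i\otimes\pi_0)$. By Lemma~\ref{top}, that quotient surjects onto $\sigma\otimes\pi_0$. This proves the first assertion, and shows that $\sigma\otimes\pi_0$ occurs in $\Wh(\rho_i\otimes\pi_0)$.

By the second claim, $\sigma\otimes\pi_0$ then occurs at least twice in $E(\widetilde\sigma)$. It occurs exactly twice in $\widetilde\Lambda\otimes\pi_0$. So it does not occur in the kernel of $\widetilde\Lambda\otimes\pi_0\onto E(\widetilde\sigma)$, and this kernel maps to zero in $\widetilde\sigma\otimes\pi_0$.
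\end{proof}

\subsection{Proof of Theorem~\ref{main}(2)}
Choose a resonance $(i,j)$, with $i=j$ if possible. Using segments based on $\kappa_i$, put
\[
\sigma=\begin{cases}Z([x_i,-x_j])&\text{if }x_i+x_j\leq0,\\ \St[-x_j,x_i]&\text{if }x_i+x_j>0.\end{cases}
\]
Then $\sigma$ is attached to $i$, and $\sigma^\vee$ is attached to $j$. The degree $t$ of $\sigma$ does not depend on $c$. Assume $n>t$.

Let $\pi_{\mathrm{sc}}$ be the trivial representation in \ref{S4}. There is one exception: if $G$ is symplectic, $i=j$, $\kappa_i=1$ and $x_i\in\Z$, take a supercuspidal representation of $\Sp_2$ instead. Take the $\mu_l$ in general position. Then $\pi_0$ is irreducible, and $\sigma\rtimes\pi_0$ is irreducible if and only if $\sigma\rtimes\pi_{\mathrm{sc}}$ is.

\emph{Case 1: $i=j$.} The representation $\sigma$ is unitary and self-dual. Its support lies on a good line and contains $\kappa_i$ or $\kappa_i\nu^{1/2}$. By \ref{S3} and \ref{S4}, the unitary representation $\sigma\rtimes\pi_0$ is reducible. Let $\pi$ be an irreducible summand. Then $J_t(\pi)\onto\sigma^*\otimes\pi_0$. By \eqref{quot} and Lemma~\ref{attached},
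\[
\Theta(\pi)\onto\sigma\rtimes\pi_0,
\]
which is semisimple of length at least two.

In the remaining cases there is no resonance with equal indices. Since $e_i+e_j\leq0$, the pair $(\kappa_i,x_i)$ is then not good. By \ref{S3} and \ref{S4}, $\pi=\sigma\rtimes\pi_0$ is irreducible, and so $\pi\cong\sigma^\vee\rtimes\pi_0$.

\emph{Case 2: $i\neq j$ and $\sigma\not\cong\sigma^\vee$.} By Frobenius reciprocity, $J_t(\pi)\onto(\sigma\oplus\sigma^\vee)\otimes\pi_0$. Hence
\[
\Theta(\pi)\onto\Ind(E(\sigma)\oplus E(\sigma^\vee))\onto\pi\oplus\pi.
\]

\emph{Case 3: $i\neq j$ and $\sigma\cong\sigma^\vee$.} Realize the representations $\pi_z=\sigma\nu^z\rtimes\pi_0$ on a fixed space. Multiply the standard intertwining operator $\pi_z\to\pi_{-z}$ by a power of $z$, so that it is holomorphic and nonzero at $z=0$. Since $\pi$ is irreducible, we may normalize it to be $1+zB+O(z^2)$. Differentiating the intertwining relation gives
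\[
\tfrac{d}{dz}\pi_z(g)\big|_{z=0}=\tfrac12[\pi(g),B].
\]
Thus the first order deformation splits: $\widetilde\sigma\rtimes\pi_0\cong\pi\oplus\pi$.

In particular $\pi$ embeds in $\widetilde\sigma\rtimes\pi_0$ with image not contained in $\zeta\widetilde\sigma\rtimes\pi_0$. Since $\widetilde\sigma$ is nonsplit, the corresponding map $J_t(\pi)\to\widetilde\sigma\otimes\pi_0$ is onto. Also $\widetilde\sigma^*\cong\widetilde\sigma$, and $\sigma$ is attached to both $i$ and $j$. By \eqref{quot} and Lemma~\ref{attached},
\[
\Theta(\pi)\onto\widetilde\sigma\rtimes\pi_0\cong\pi\oplus\pi.
\]
This completes the proof. \qed

\subsection{Unbounded multiplicities}
\begin{corollary}\label{big}
Let $G=\Sp_{2n}$, and let $\eta_1,\dots,\eta_n$ be unitary unramified characters of $F^*$ in general position. Put
\[
\pi=\eta_1\times\dots\times\eta_n\rtimes1,\qquad \tau=\eta_1\times\eta_1^{-1}\times\dots\times\eta_n\times\eta_n^{-1}.
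\]
Then $d(0,\tau,\pi^\vee,\pi^\iota)\geq2^n$.
\end{corollary}
\begin{proof}
Take $t=n$, so that $\cG_0$ is trivial. The representation $\pi$ is irreducible, and $J_n(\pi)$ is the direct sum of the $2^n$ irreducible tempered representations $\sigma=\eta_1^{\pm1}\times\dots\times\eta_n^{\pm1}$.

For each such $\sigma$, the geometric lemma gives a term $\sigma\otimes\rho'$ of $J_n(\rho\nu^{c/2})$, where $\rho'$ is a product of characters of $\GL_c$ and $\GL_{c-1}$. It is a direct summand, because no other term has the same cuspidal support on $\GL_n$. So $E(\sigma)\neq0$ by Proposition~\ref{boundary}(2c), and $E(\sigma)\cong\sigma$ by Lemma~\ref{top}.

By \eqref{quot}, $\Theta(\pi)\onto\bigoplus_\sigma\sigma\rtimes1\cong\pi^{\oplus2^n}$. Finally $\pi\cong\pi^\vee$, and the bound follows.
\end{proof}

\end{document}
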